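\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\fraksp}{{\mathfrak{sp}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\Lambda^{\rm ev}}
\newcommand{\SP}{{\rm Sp}}
\newcommand{\GS}{{\rm GSp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lr}[1]{\langle{#1}\rangle}

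\begin{document}
\title[Large Galois image without transvections]{Large 2-adic Galois image without transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a closed subgroup of $\SP_{2g}(\Z_2)$ whose reduction $\ov G$ is irreducible and generated by transvections. Brumer and Kramer showed that $G$ is the full preimage of $\ov G$ if $G$ contains a transvection. For $g\ge3$, we drop that hypothesis, also allow $\ov G$ to be the commutator subgroup of such a group, and find all $G$ up to conjugacy. Each $G$ is determined by $\ov G$ and its index, and contains Igusa's group of level $(4,8)$. The level is optimal and the statement is false for $g\le2$. The case of alternating groups answers a question of Yelton.

For every $p$ and $g$, we deduce which subgroups of $\SP_{2g}(\F_p)$ containing a transvection have no lift other than their full preimage.

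If $f$ has degree $m\ge7$ and Galois group $\cA_m$ or $\cS_m$, we determine the symplectic part of the 2-adic Galois image of the Jacobian of $y^2=f(x)$ from the discriminant of $f$ and the value of $f'$ at a root.
\end{abstract}

\maketitle
\tableofcontents

\numberwithin{equation}{section}
\section{Introduction}
The Galois action on the $p$-torsion of an abelian variety $A_{/K}$ is often computable, and one would like it to determine the group of the whole tower $K(A[p^\infty])/K$. When $A$ has a polarization of degree prime to $p$, this leads to the study of closed subgroups $G$ of $\SP_{2g}(\Z_p)$ with a given reduction $\ov G$. If $\ov G=\SP_{2g}(\F_p)$, then $G=\SP_{2g}(\Z_p)$, apart from two exceptions with $g=1$ \cite{LSTX,Se,Va}. Smaller irreducible groups generated by transvections exist only for $p=2$, and they are symmetric or orthogonal groups. For these, Brumer and Kramer \cite[Thm.~2.1.1]{BK} proved that $G$ is the full preimage of $\ov G$, provided that $G$ itself contains a transvection. In applications, this requires a suitable prime of bad reduction.

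Yelton \cite{Y2} removed the proviso for the symmetric groups $\cS_m$ with $m\ge5$. He showed that $G$ is the full preimage for even $m$ and has level dividing 8 for odd $m$. He left open whether the same holds for the alternating groups $\cA_m$ \cite[Rem.~1.3(b)]{Y2}. For those, Zarhin \cite{Za} had shown that the Galois image contains an open subgroup of $\SP_{2g}(\Z_2)$ when $m\ge9$, with no explicit level. Commutator subgroups cannot be avoided even if $\Gal(K(A[2])/K)$ is generated by transvections, since one adjoins the 2-power roots of unity to obtain a subgroup of $\SP_{2g}(\Z_2)$.

Theorem \ref{main} classifies the lifts of all these groups and of their commutator subgroups for $g\ge3$. For the orthogonal groups, the hypothesis on transvections is unnecessary. For $\cA_m$ with $m\ge7$, the level divides 8, but there are always four or six classes of lifts, according to $m \bmod 4$. The proof uses lifts of elements of order 3 in place of lifts of transvections.

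In \S\ref{other}, we examine the hypotheses that remain. The bound on the level fails for $g\le2$, in particular for $\cA_5$ and $\cA_6$. Theorem \ref{iff} gives the exact range in which the conclusion of Brumer and Kramer follows from $\ov G$ alone, among all groups $\ov G$ containing a transvection. Proposition \ref{local} is a version of our bound with no irreducibility assumption. In \S\ref{global}, we turn to Galois groups and decide which lift occurs for a given hyperelliptic Jacobian.

\section{A large image result}\label{FULL}
\numberwithin{equation}{subsection}

\subsection{Review}
Let $M=\Z_p^{2g}$ carry a perfect alternating pairing $[\ ,\ ]$. Put $V=M/pM$ and $\Gamma=\SP(M)$, and let $\pi\colon\Gamma\to\SP(V)$ be reduction. For a closed subgroup $G$ of $\Gamma$, write $G^{(n)}$ for the kernel of reduction modulo $p^n$. We call $G$ a {\em lift} of $\ov G=\pi(G)$. As in \cite{BK}, $G$ is {\em saturated} if $G^{(1)}=\Gamma^{(1)}$, and a subgroup of $\SP(V)$ is {\em McL} if it is irreducible and generated by transvections.

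\begin{prop}[\cite{McL}, cf.\ {\cite[Prop.~2.1.2]{BK}}]\label{Mc}
A {\rm McL} group other than $\SP(V)$ has $p=2$ and $g\ge2$. It is $\cS_{2g+1}$, $\cS_{2g+2}$, $O^-_{2g}(\F_2)$, or $O^+_{2g}(\F_2)$ with $g\ge3$.
\end{prop}

Take $p=2$ for the rest of this section. For $\cS_m$, the space $V$ consists of the classes $v_I$ of subsets $I$ of $\{1,\dots,m\}$ of even size, taken modulo complementation when $m$ is even, with $[v_I,v_J]=|I\cap J|$. The transposition $(ij)$ is the transvection with center $v_{ij}$. The transvections in the orthogonal group of a quadratic form $q$ have as centers the vectors with $q(v)=1$. For $g\ge3$, the commutator subgroup $H'$ of $H=\cS_m$ or $O^\pm_{2g}(\F_2)$ is $\cA_m$ or $\Omega^\pm_{2g}(\F_2)$. It is perfect and irreducible, has index 2 and contains no transvection. There are symplectic identifications $O_4^-(\F_2)=\cS_5$ and $O_6^+(\F_2)=\cS_8$.

In a symplectic basis, let $\Theta_n$ consist of the matrices $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ in $\Gamma^{(n)}$ for which the diagonals of $b$ and $c$ vanish modulo $2^{n+1}$. Thus $\Theta_2$ is Igusa's group of level $(4,8)$, and it contains $\Gamma^{(3)}$.

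\begin{theo}\label{main}
Let $g\ge3$, let $H$ be a {\rm McL} subgroup of $\SP_{2g}(\F_2)$ and let $G$ be a closed subgroup of $\SP_{2g}(\Z_2)$.
\begin{enumerate}[{\rm i)}]
\item If $\ov G$ contains $H'$, then $G$ contains $\Theta_2$.
\item If $\ov G$ is $H$ or $H'$, then $[\Gamma^{(1)}:G^{(1)}]=2^e$, with $e$ as in the table below. Each listed value occurs for exactly one $\pi^{-1}(H)$-conjugacy class of lifts of $\ov G$.
\item In {\rm(ii)}, $G^{(2)}=\Gamma^{(2)}$ if $e\le2g+1$, and $G^{(2)}=\Theta_2$ otherwise.
\end{enumerate}
\[
\begin{array}{|l|l|}
\hline
\ov G & e\\ \hline
\SP_{2g}(\F_2),\ O^\pm_{2g}(\F_2),\ \cS_{2g+2} & 0\\
\Omega^\pm_{2g}(\F_2),\text{ except }\Omega_6^+(\F_2)=\cA_8 & 0,\ 1\\
\cS_{2g+1} & 0,\ 2g,\ 4g\\
\cA_{2g+1} & 0,\ 1,\ 2g,\ 2g+1,\ 4g,\ 4g+1\\
\cA_{2g+2},\ g\text{ odd} & 0,\ 1,\ 2g,\ 2g+1\\
\cA_{2g+2},\ g\text{ even} & 0,\ 2g,\ 2g+1,\ 4g+1\\ \hline
\end{array}
\]
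\end{theo}

The entry for $\SP_{2g}(\F_2)$ is known, and those for $\cS_m$ are essentially in \cite{Y2}. We recover them along the way.

Since $\SP_{2g}(\F_2)$ contains $O^-_{2g}(\F_2)$, it suffices to treat symmetric and orthogonal $H$. For (i), we may replace $G$ by $G\cap\pi^{-1}(H)$. So for the rest of \S\ref{FULL}, $H$ is symmetric or orthogonal, $g\ge3$ and $H'\subseteq\ov G\subseteq H$. We first construct one explicit element of $G^{(1)}$, whose conjugates force $G$ to contain $\Gamma^{(3)}$. This nearly settles the orthogonal case. In the alternating case, a closer look at the same element reduces the Theorem to a problem on monomial matrices.

\subsection{The congruence filtration}
For $v$ in $V$ and $y$ in $M$, put
\[
f_v(x)=[v,x]\,v,\qquad t_v=1+f_v,\qquad T_y(x)=x+[y,x]\,y.
\]
Let $\fraksp$ be the space of endomorphisms $X$ of $V$ such that $[Xu,v]$ is symmetric in $u,v$. It is spanned by the $f_v$. Define $\delta\colon\fraksp\to V$ by $[\delta X,v]=[Xv,v]$, so that $\delta f_v=v$. The kernel $\gn$ of $\delta$ is the exterior square of $V$, where $u\wedge v$ is the map $x\mapsto[u,x]v+[v,x]u$. Let $\gn_0$ be the kernel of the linear form $\tau(u\wedge v)=[u,v]$ on $\gn$. For $X,Y$ in $\fraksp$, we have
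\begin{gather}
f_{v_1+\dots+v_k}=\textstyle\sum_i f_{v_i}+\sum_{i<j}v_i\wedge v_j,\label{fsum}\\
t_uXt_u=X+u\wedge Xu+[u,Xu]f_u,\label{conj}\\
X^2\in\gn,\qquad XY-YX\in\gn,\qquad\tau(XY-YX)=[\delta X,\delta Y].\label{brack}
\end{gather}
These are immediate from the definitions; for the last two assertions, use $f_uf_v-f_vf_u=[u,v]\,u\wedge v$.

Sending $1+2^nX$ to $X\bmod2$ gives an equivariant surjection $\cL_n\colon\Gamma^{(n)}\to\fraksp$ with kernel $\Gamma^{(n+1)}$. Commutators of elements of $\Gamma^{(i)}$ and $\Gamma^{(j)}$ lie in $\Gamma^{(i+j)}$ and induce the Lie bracket. If $\cL_n(h)=X$, then $\cL_{n+1}(h^2)$ is $X+X^2$ for $n=1$ and $X$ for $n\ge2$. We have $\Theta_n=\cL_n^{-1}(\gn)$, and we put $\Theta_n^0=\cL_n^{-1}(\gn_0)$. These groups are normal in $\Gamma$. By \eqref{brack}:
\begin{equation}\label{central}
\begin{gathered}
\Gamma^{(1)}/\Theta_2\text{ is abelian, and}\\
\Gamma^{(n)}\text{ commutes with }\Theta_1\text{ modulo }\Theta^0_{n+1}.
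\end{gathered}
\end{equation}
Write $L_n=\cL_n(G^{(n)})$, a $\ov G$-submodule of $\fraksp$. Let $\Delta$ be the set of $v_{ij}$ if $H=\cS_m$, and the set of $v$ with $q(v)=1$ if $H$ is orthogonal.

\begin{lem}\label{span}
The $u\wedge v$ with $u,v$ in $\Delta$ and $[u,v]=0$ span $\gn_0$.
\end{lem}

\begin{proof}
For $u$ in $\Delta$, the set $\Delta\cap u^\perp$ spans $u^\perp$. This is clear for $\cS_m$. In the orthogonal case, $\Delta$ contains $x$ or $x+u$ for each $x$ in $u^\perp$. So an alternating form $B$ vanishing on all our pairs satisfies $B(u,\cdot)=c_u[u,\cdot]$ for $u$ in $\Delta$. If $[u,u']=1$, then $c_u=c_{u'}$. Since $H$ is irreducible, $\Delta$ spans $V$ and is connected under non-orthogonality. Hence $B$ is a multiple of the pairing, that is, of $\tau$.
\end{proof}

\begin{lem}\label{layers}
If $L_1\supseteq\gn_0$, then $G\supseteq\Theta_2^0$. If also $\delta(L_1)=V$, then $G\supseteq\Theta_1^0$.
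\end{lem}

\begin{proof}
Let $u,v$ in $V$ be orthogonal. Since $g\ge3$, there are $x,y$ orthogonal to both with $[x,y]=1$. The bracket of $u\wedge x$ and $v\wedge y$ is $u\wedge v$. By Lemma \ref{span} and induction, $L_n\supseteq\gn_0$ for all $n\ge1$.

Now let $z$ in $M$ be primitive, and choose $x,y$ in $M$ orthogonal to $z$ with $[x,y]=1$. Define $S_x(w)=[z,w]x+[x,w]z$, and similarly $S_y$. Then $S_x^2=S_y^2=0$ and $S_xS_y=-S_yS_x=T_z-1$, while all triple products vanish. So $1+2S_x$ and $1+2S_y$ lie in $\Theta_1^0$ and their commutator is $T_z^8$. The group $G$ contains elements congruent to them modulo $\Gamma^{(2)}$. By \eqref{central}, the commutator of these is $T_z^8$ modulo $\Theta_3^0$. Thus $L_3$ contains every $f_v$ and $L_3=\fraksp$. By squaring, $L_n=\fraksp$ for all $n\ge3$. Since $G$ is closed, it contains $\Gamma^{(3)}$ and therefore $\Theta_2^0$.

If $\delta(L_1)=V$, brackets of elements of $L_1$ give $L_2\supseteq\gn$ by \eqref{brack}. The elements $X+X^2$ with $X$ in $L_1$ give $\delta(L_2)=V$. Hence $L_2=\fraksp$ and $G\supseteq\Theta_1^0$.
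\end{proof}

\subsection{Elements of order 3}\label{three}
We choose orthogonal nondegenerate planes $P_i=\lr{a_i,b_i}$ for $i=1,2$, whose nonzero vectors lie in $\Delta$, and put $U=P_1+P_2$. We also choose $w$ in $H'$ which exchanges $P_1$ and $P_2$ and satisfies $w^2=t_{a_1}t_{a_2}$, as follows.

For $\cS_m$, take $a_1=v_{12}$, $b_1=v_{23}$, $a_2=v_{45}$, $b_2=v_{56}$ and $w=(1425)(36)$. Then $w$ acts on $U^\perp$ as $t_z$, where $z=v_{123456}$ is nonzero because $m\ge7$.

For orthogonal $H$, the planes exist because a nondegenerate quadratic space of dimension at least 4 contains an anisotropic plane. Let $s$ exchange $a_1$ with $a_2$ and $b_1$ with $b_2$, fixing $U^\perp$ pointwise. Choose $z$ in $\Delta\cap U^\perp$, and let $w$ be whichever of $st_{a_1}$ and $st_{a_1}t_z$ lies in $H'$.

The elements $t_{a_i}t_{b_i}$ generate a subgroup $\ov C\simeq(\Z/3\Z)^2$ of $H'$, normalized by $w$. As $G^{(1)}$ is pro-2, $\ov C$ lifts isomorphically to a subgroup $C=\lr{c_1,c_2}$ of $G$, unique up to conjugation by $G^{(1)}$. Hence $w$ has a lift $\omega$ in $G$ which normalizes $C$. The idempotents of $\Z_2[C]$ give an orthogonal decomposition
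\[
M=M_1\oplus M_2\oplus M_3,\qquad M_i=(c_i-1)M\ \ (i=1,2),\qquad M_3=M^C,
\]
which lifts $P_1\oplus P_2\oplus U^\perp$. The element $\omega$ exchanges $M_1$ and $M_2$ and preserves $M_3$.

For $i=1,2$, the square $\omega^2$ preserves $M_i$ and inverts $c_i$. So it anticommutes with $c_i-c_i^{-1}$, which is invertible on $M_i$. Thus $\omega^2$ has trace 0 and determinant 1 on $M_i$. On $M_3$, it is congruent to 1 modulo 2. Therefore
\begin{equation}\label{gamma}
\omega^4=-1\text{ on }M_1\oplus M_2\qquad\text{and}\qquad\omega^4\equiv1\!\!\pmod4\text{ on }M_3.
\end{equation}

\begin{lem}\label{first}
Let $p_U=a_1\wedge b_1+a_2\wedge b_2$ be the orthogonal projection onto $U$. Its $H'$-conjugates span $\gn_0$. Hence $L_1\supseteq\gn_0$ and $G\supseteq\Theta_2^0$.
\end{lem}

\begin{proof}
Clearly $p_U$ is in $\gn_0$. It commutes with $t_{a_1}$, so its orbits under $H'$ and $H$ agree. By \eqref{conj}, their span contains $u\wedge p_Uu$ for all $u$ in $\Delta$. For $\cS_m$, the choice $u=v_{17}$ gives $v_{17}\wedge v_{23}$. For orthogonal $H$, the choice $u=a_1+a_2+z$ gives $u\wedge z$. In both cases $H$ is transitive on pairs of distinct orthogonal elements of $\Delta$, by Witt's theorem in the second. So Lemma \ref{span} gives the first claim. By \eqref{gamma}, $\cL_1(\omega^4)=p_U$, and the rest follows from Lemma \ref{layers}.
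\end{proof}

Since $H'$ is irreducible, $\delta(L_1)$ is $V$ or $0$. The next Lemma constrains the second possibility. For a nondegenerate subspace $W$ of $V$, we let $\SP(W)$ act trivially on $W^\perp$, and similarly for lattices.

\begin{lem}\label{key}
Assume that $\delta(L_1)=0$. Let $y_1,y_2$ be orthogonal lifts of $a_1,a_2$ to $M$, and let $\eta$ in $G$ lift $t_{a_1}t_{a_2}$. Write $\eta=\xi T_{y_1}T_{y_2}$ with $\xi$ in $\Gamma^{(1)}$, and put $x=\delta\cL_1(\xi)$. Then:
\begin{enumerate}[{\rm i)}]
\item $[x,a_1]=[x,a_2]=1$;
\item $x$ lies in each nondegenerate subspace $W$ containing $a_1,a_2$ for which $t_{a_1}t_{a_2}$ belongs to a perfect subgroup of $\ov G\cap\SP(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\eta^2$ is in $G^{(1)}$, we have
\[
0=\delta\cL_1(\eta^2)=x+t_{a_1}t_{a_2}x+a_1+a_2=([x,a_1]+1)a_1+([x,a_2]+1)a_2.
\]
This is (i). For (ii), lift $W$ to a direct summand $N$ of $M$ containing $y_1,y_2$. Each element of $\pi^{-1}(\SP(W))$ has the form $\xi'h$, with $\xi'$ in $\Gamma^{(1)}$ and $h$ in $\SP(N)$. Send it to the component of $\delta\cL_1(\xi')$ in $W^\perp$. This is well defined, since $\delta\cL_1$ maps $\SP(N)^{(1)}$ into $W$. It is a homomorphism, since $\SP(W)$ fixes $W^\perp$ pointwise. It kills $G^{(1)}$, so it induces a homomorphism from $\ov G\cap\SP(W)$ to $W^\perp$, which vanishes on perfect subgroups.
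\end{proof}

\subsection{The case $H=O^\pm_{2g}(\F_2)$}
We exclude $O_6^+(\F_2)=\cS_8$, which is treated with the symmetric groups. The next result says that a certain extension of $H'$ by $V$ does not split. In substance, this is Griess's theorem on automorphisms of extraspecial groups \cite{Gr1,Gr2}. We give a direct proof.

\begin{lem}
We have $\delta(L_1)=V$.
\end{lem}

\begin{proof}
As $O_6^+$ is excluded, $U^\perp$ contains an anisotropic plane $\lr{a_3,b_3}$. The subspaces
\[
W_1=\lr{a_1,\,b_1+a_3,\,a_2,\,b_2}\qquad\text{and}\qquad W_2=\lr{a_1,\,b_1,\,a_2,\,b_2+b_3}
\]
are each the orthogonal sum of a hyperbolic plane and an anisotropic plane. So $O(W_i)\simeq\cS_5$, and $t_{a_1}t_{a_2}$ lies in its perfect subgroup $\cA_5$, which is contained in $H'$. If $\delta(L_1)=0$, Lemma \ref{key}(ii) puts $x$ in $W_1\cap W_2=\lr{a_1,a_2}$, contrary to Lemma \ref{key}(i).
\end{proof}

By Lemma \ref{layers}, $G\supseteq\Theta_1^0$. Also $e\le1$, since $L_1$ contains $\gn_0$ and maps onto $V$.

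Suppose that $\ov G=H$. Having index at most 2 in $\pi^{-1}(H)$, the group $G$ contains all squares of elements of $\pi^{-1}(H)$. Hence $f_v$ is in $L_1$ for all $v$ in $\Delta$. Then $L_1$ contains $a_1\wedge b_1=f_{a_1}+f_{b_1}+f_{a_1+b_1}$, which is not in $\gn_0$. Thus $e=0$.

Suppose that $\ov G=H'$. If there were two lifts with $e=1$, their intersection would contain the commutator subgroup of $\pi^{-1}(H')$. It would be a lift of $H'$ with $e=2$, which is impossible.

It remains to find one lift with $e=1$. By \eqref{fsum}, there is a nonzero $H$-invariant linear form $\hat q$ on $\fraksp$ with $\hat q(f_v)=q(v)$. The quotient of $\pi^{-1}(H')$ by the kernel of $\hat q\circ\cL_1$ is a central extension of $H'$ by $\Z/2\Z$. For $g\ge5$, the perfect group $H'$ has trivial Schur multiplier \cite{St}, so $\hat q\circ\cL_1$ extends to a character of $\pi^{-1}(H')$. For $g=3,4$, add hyperbolic planes to $V$ and restrict this character. Its kernel is the desired lift. (Compare the theta multiplier of \cite{JM}.) This proves Theorem \ref{main} in the orthogonal case.

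\subsection{The case $H=\cS_m$: a lower bound}
Here $m\ge7$. For a triple $R=\{i,j,k\}$, lift the plane $\lr{v_{ij},v_{jk}}$ to a summand $N$ of $M$, and let $\iota_R$ act as $-1$ on $N$ and as $1$ on $N^\perp$. Then $\iota_R$ is an involution in $\Theta_1$. Two choices of $N$ are conjugate under $\Gamma^{(1)}$. So by \eqref{central}, the class of $\iota_R$ in the abelian group $\Theta_1/\Theta_2^0$ depends only on $R$. For disjoint triples $R,R'$ and a lift $y$ of $v_{R\cup R'}$, we obtain a well-defined class
\[
\gamma_{R,R'}=\iota_R\,\iota_{R'}\,T_y^4\ \in\ \Theta_1/\Theta_2^0.
\]
These classes are permuted transitively by $\cA_m$. Let $\Psi$ be the preimage in $\Theta_1$ of the subgroup that they generate. By Lemma \ref{first}, $\cL_1(\Psi)=\gn_0$.

\begin{prop}\label{lower}
We have $\Theta_2\subseteq\Psi\subseteq G$.
\end{prop}

\begin{proof}
Identify $\{1,\dots,7\}$ with $\Z/7\Z$ and put $R_k=\{3k+1,3k+2,3k+3\}$ for $k$ in $\Z/7\Z$. The triples $R_k$ and $R_{k+1}$ are disjoint, and their union omits only $3k$. Let $z_k=v_{R_k\cup R_{k+1}}$, so that $\sum z_k=0$ and $[z_k,z_l]=1$ for $k\ne l$. In the product of the seven classes $\gamma_{R_k,R_{k+1}}$, each $\iota_{R_k}$ occurs twice and cancels. What remains is an element of $\Gamma^{(2)}$ whose image under $\cL_2$ is
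\[
\textstyle\sum_kf_{z_k}=\sum_{k<l}z_k\wedge z_l,
\]
by \eqref{fsum}. This lies in $\gn$, and $\tau$ takes the value $21=1$ on it. Hence $\Psi\supseteq\Theta_2$.

If $\delta(L_1)=V$, then $G\supseteq\Theta_1^0\supseteq\Psi$ by Lemma \ref{layers}. Assume now that $\delta(L_1)=0$. Since $G\supseteq\Theta_2^0$, it suffices to show that $\omega^4$ represents $\gamma_{123,456}$.

On $M_3$, write $\omega=(1+2X)T_y$ with $y$ lifting $z$, and $\omega^2=1+2Y$. Reduce $X,Y$ modulo 2 and put $z'=Xz$. By \eqref{conj},
\begin{equation}\label{Y}
Y=X+t_zXt_z+f_z=z\wedge z'+(1+[z,z'])f_z.
\end{equation}
Apply Lemma \ref{key} to $\eta=\omega^2$, with $y_i$ in $M_i$. Then $\xi$ preserves each $M_i$ and equals $\omega^2$ on $M_3$, so $x$ lies in $U+\delta Y$. The element $t_{a_1}t_{a_2}=(12)(45)$ lies in the alternating group on $\{1,\dots,5\}$. Hence $x$ lies in the span $W$ of the $v_{ij}$ with $i,j\le5$. Now $U\cap W=P_1+\lr{a_2}$ is orthogonal to $a_2$, while $[x,a_2]=1$. Thus $x$ is not in $U$, and $\delta Y\ne0$.

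By \eqref{Y}, this forces $[z,z']=0$. Then $Y^2=0$ and $Y+Y^2\equiv f_z\pmod{\gn_0}$. Since $\omega^4\equiv1+4(Y+Y^2)\pmod 8$ on $M_3$, our claim follows from \eqref{gamma}.
\end{proof}

\subsection{The case $H=\cS_m$: a monomial quotient}\label{mono}
Let $\eps_1,\dots,\eps_m$ be the standard basis of $(\Z/4\Z)^m$ and let $\one=\sum\eps_i$. Define the $\cS_m$-module
\[
\Lambda=\begin{cases}(\Z/4\Z)^m&\text{if $m$ is odd,}\\(\Z/4\Z)^m/\lr{\one,\ (m-2)(\eps_i-\eps_j)\text{ for all }i,j}&\text{if $m$ is even.}\end{cases}
\]
The sum of the coordinates $\Sigma$ is defined on $\Lambda$ modulo 2, and modulo 4 unless $m\equiv2\pmod4$. Let $\ev$ be the submodule on which $\Sigma$ is even. It has order $2^{2g+1}$ if $4\mid m$ and $2^{4g+1}$ otherwise. Let $\cW$ be the group of $(x,s)$ in $\Lambda\rtimes\cS_m$ such that $\Sigma x$ and $s$ have the same parity.

We use the symplectic representation of the braid group $B_m$, as in \cite{AC}. Lift $v_{12},v_{23},\dots,v_{2g,2g+1}$ to a basis $y_1,\dots,y_{2g}$ of $M$ with $[y_i,y_{i+1}]=1$ and $[y_i,y_j]=0$ for $|i-j|>1$. If $m$ is even, put $y_{2g+1}=-(y_1+y_3+\dots+y_{2g-1})$, which satisfies the same relations. Then $\rho(\sigma_i)=T_{y_i}$ defines a homomorphism $\rho\colon B_m\to\pi^{-1}(\cS_m)$.

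\begin{lem}\label{mu}
There is a surjection $\mu\colon\pi^{-1}(\cS_m)\to\cW$, compatible with the maps to $\cS_m$, which kills $\Theta_2$ and sends $T_{y_i}$ to $(\eps_i,(i,i+1))$. This also holds for $m=5$.
\end{lem}

\begin{proof}
The abelianization $E_m$ of the pure braid group is free on classes $A_{ij}$, indexed by pairs and permuted by $\cS_m$. Here $A_{i,i+1}$ is the class of $\sigma_i^2$. The elements $(\eps_i,(i,i+1))$ satisfy the braid relations, so they define a map $B_m\to\cW$. On $E_m$, it is given by $\partial A_{ij}=\eps_i+\eps_j$. These vectors span $\ev$, so the map is onto.

By \eqref{central}, $\rho$ induces an equivariant map $\ov\rho\colon E_m\to\Gamma^{(1)}/\Theta_2$. We have $\cL_1\ov\rho(A_{ij})=f_{v_{ij}}$, and $\ov\rho(2A_{ij})$ corresponds to $v_{ij}$ under $\Gamma^{(2)}/\Theta_2\simeq V$. The $f_{v_{ij}}$ with $i<j\le2g+1$ form a basis of $\fraksp$ by \cite[Lemma 2.2.1]{BK}. Hence $\ov\rho$ is onto, already on $E_{2g+1}$. Its kernel on $E_{2g+1}$ consists of the elements $2u$ such that $\partial u$ has even coordinates, and $\partial$ kills these. It suffices to show that $\partial$ kills all of $\ker\ov\rho$, so we are done for odd $m$.

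Let $D=\sum_{i<j\le2g+1}A_{ij}$, the class of the full twist in $B_{2g+1}$. The image of this twist under $\rho$ commutes with $T_{y_1},\dots,T_{y_{2g}}$. So it sends each $y_i$ to $\pm y_i$, with a common sign. As $\cL_1\ov\rho(D)\ne0$, the sign is negative and
\begin{equation}\label{minus}
\ov\rho(D)=-1,\qquad\partial D=2g(\eps_1+\dots+\eps_{2g+1}).
\end{equation}
Now let $m$ be even and put $D_i=\sum_{j\ne i}A_{ij}$. For $i\le2g$, the product $T_{y_1}\cdots T_{y_{m-1}}$ sends $y_i$ to $-y_{i+1}$, and $T_{y_{m-1}}\cdots T_{y_1}$ sends $y_{i+1}$ to $y_i$. The pure braid $\sigma_{m-1}\cdots\sigma_1\sigma_1\cdots\sigma_{m-1}$ has class $D_m$. Hence $\ov\rho(D_m)=-1$, and by symmetry $\ov\rho(D_i)=-1$ for all $i$. For $i<m$, the element $D_i-D$ is congruent to $A_{im}$ modulo $E_{m-1}$. So these elements and the kernel on $E_{m-1}$ generate $\ker\ov\rho$. Finally, $\partial(D_i-D)=(3-m)\one+(m-2)(\eps_i+\eps_m)$ vanishes in $\Lambda$, because $m-2$ is even.
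\end{proof}

\begin{lem}\label{kernel}
The kernel of $\mu$ is $\Psi$.
\end{lem}

\begin{proof}
We may take $\iota_{123}=(T_{y_1}T_{y_2})^3$, whose image under $\mu$ is $2(\eps_1+\eps_2+\eps_3)$. If $y$ lifts $v_{123456}$, then $T_y^4\equiv\ov\rho(2A_{12}+2A_{34}+2A_{56})$ modulo $\Theta_2$, so $\mu(T_y^4)=2(\eps_1+\dots+\eps_6)$. Thus $\mu$ kills $\gamma_{123,456}$ and its conjugates, and $\Psi\subseteq\ker\mu$.

Since $\Psi\supseteq\Theta_2$ and $\cL_1(\Psi)=\gn_0$, the index of $\Psi$ in $\Gamma^{(1)}$ is at most $2^{4g+1}$. If $4\nmid m$, this is the order of $\ev=\mu(\Gamma^{(1)})$ and we are done.

Let $4\mid m$, so that $g$ is odd. By the result for $m-1$, the group $\Psi/\Theta_2$ contains the image of $A_{13}-A_{14}-A_{23}+A_{24}$. So it contains the images of all its conjugates, and hence that of
\[
\sum_{k=4,6,\dots,m}(A_{1,k-1}-A_{1k}-A_{2,k-1}+A_{2k})=D_1-D_2-2\sum_{k=4,6,\dots,m}(A_{1k}-A_{2k}).
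\]
This image is $g\,v_{12}\ne0$ in $\Gamma^{(2)}/\Theta_2\simeq V$. By irreducibility, $\Psi\supseteq\Gamma^{(2)}$. So $\Psi=\Theta_1^0$, whose index in $\Gamma^{(1)}$ is $2^{2g+1}=|\ev|$.
\end{proof}

By Proposition \ref{lower}, $G=\mu^{-1}(J)$ for a subgroup $J$ of $\cW$, and $2^e$ is the index of $Q=J\cap\Lambda$ in $\ev$. When $m\not\equiv2\pmod4$, let $\Lambda^0$ be the kernel of $\Sigma\colon\Lambda\to\Z/4\Z$.

\begin{lem}\label{subs}
The $\cA_m$-submodules $Q$ of $\ev$ are the following. Each is stable under $\cS_m$ and has index $2^{2ge_1+e_0}$.
\begin{enumerate}[{\rm i)}]
\item $m$ odd: $\ 2^{e_1}\Lambda^0\oplus\lr{2^{1+e_0}\one}$, with $0\le e_1\le2$ and $0\le e_0\le1$.
\item $4\mid m$: $\ 2^{e_1}\Lambda^0\oplus\lr{2^{1+e_0}\eps_1}$, with $0\le e_1\le1$ and $0\le e_0\le1$.
\item $m\equiv2\pmod4$: $\ \ev$, $2\Lambda$, $2\ev$ and $0$, for which $(e_1,e_0)$ is $(0,0)$, $(1,0)$, $(1,1)$ and $(2,1)$.
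\end{enumerate}
Moreover, $H^1(\cA_m,\Lambda/Q)=0$ for each of them.
\end{lem}

\begin{proof}
For odd $m$, we have $\Lambda=\Lambda^0\oplus\lr\one$, where $\Lambda^0$ is free over $\Z/4\Z$ with simple reduction $V$. So the submodules of $\Lambda^0$ are the $2^j\Lambda^0$. The two summands have no common composition factor, so every submodule of $\Lambda$ splits accordingly. This gives (i). If $4\mid m$, then $\ev=\Lambda^0\oplus\lr{2\eps_1}$ with $\Lambda^0\simeq V$, which gives (ii).

In (iii), both $\Lambda/2\Lambda$ and $2\Lambda$ are isomorphic to $\F_2^m/\lr\one$. This has no nonzero fixed vector, so $V$ is its only proper nonzero submodule. That accounts for the $Q$ contained in $2\Lambda$. Any other $Q$ satisfies $Q+2\Lambda=\ev$. It then contains $2\ev$, and so has index at most 2 in $\ev$. But $\ev$ is spanned by the $\eps_i-\eps_j$, since $2\eps_1=\sum_j(\eps_1-\eps_j)$. These are permuted transitively, and $\eps_1-\eps_3=(\eps_1-\eps_2)+(\eps_2-\eps_3)$. Hence $\ev$ has no trivial quotient of order 2, and $Q=\ev$.

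Let $n\ge7$ be odd. By the first paragraph, a quotient of the $\cA_n$-module $(\Z/4\Z)^n$ is the sum of a trivial module, generated by the image of $\one$, and the submodule of vectors of sum zero in some $(\Z/2^j\Z)^n$. The latter is a direct summand of $(\Z/2^j\Z)^n$. As $\cA_n$ and $\cA_{n-1}$ are perfect, Shapiro's lemma shows that $H^1(\cA_n,-)$ vanishes on the quotient. We also see that the vectors of the quotient fixed by the stabilizer of $1$ are spanned by the images of $\eps_1$ and $\one$. In particular, the Lemma holds for odd $m$.

For even $m$, take $n=m-1$. Then $\Lambda/Q$ is a quotient of $(\Z/4\Z)^n$, and $\eps_1+\dots+\eps_n=-\eps_m$ in it. So a class in $H^1(\cA_m,\Lambda/Q)$ is represented by a cocycle $c$ vanishing on $\cA_{m-1}$. Then $c(s)=x_{s(m)}$, for elements $x_i$ with $x_m=0$ and $x_{s(i)}=x_{s(m)}+sx_i$. The element $x_1$ is fixed by the stabilizer of 1 in $\cA_{m-1}$, so $x_1=k\eps_1+l\eps_m$ for some $k,l$. Hence $x_2=k\eps_2+l\eps_m$. By double transitivity, $x_i-x_j=k(\eps_i-\eps_j)$ for all $i,j$. Thus $c$ is the coboundary of $k\eps_m$.
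\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Part (i) is in Proposition \ref{lower}. By Lemma \ref{subs}, $J\cap(\Lambda\rtimes\cA_m)$ is conjugate to $Q\rtimes\cA_m$ under $\Lambda$. Since $\cS_m$ normalizes $Q\rtimes\cA_m$, it is also conjugate to it under $\cW$. So we may assume that the two groups are equal. Conversely, $\mu^{-1}(Q\rtimes\cA_m)$ is a lift of $\cA_m$ for every $Q$. This gives the three rows of the table for $\cA_m$.

Let $\ov G=\cS_m$ and choose $(x,s)$ in $J$ with $s$ a transposition, so that $\Sigma x$ is odd. This element normalizes $Q\rtimes\cA_m$, so $x$ is fixed by $\cA_m$ modulo $Q$. Its square $x+sx$ lies in $Q$. If $m\not\equiv2\pmod4$, then $\Sigma(x+sx)=2$, so $e_0=0$. If $m$ is even, $x$ is nonzero in $\Lambda/2\Lambda$, which has no nonzero fixed vector. So $Q\not\subseteq2\Lambda$, and it follows that $Q=\ev$. If $m$ is odd, $\Lambda^0/2^{e_1}\Lambda^0$ has no nonzero fixed vector, so $x$ lies in $2^{e_1}\Lambda^0+\lr\one$. Comparing orders, we find that
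\begin{equation}\label{Sodd}
J=\{(x,s)\in\cW\mid x\in2^{e_1}\Lambda^0+\lr\one\}.
\end{equation}
These groups do map onto $\cS_m$, and (ii) is proved.

Finally, $\mu(\Gamma^{(2)})=2\ev$, which lies in $Q$ exactly when $e_1\le1$. Since $\Gamma^{(2)}/\Theta_2$ is simple, (iii) follows.
\end{proof}

\section{Other residual images}\label{other}
\numberwithin{equation}{section}

We first show that Theorem \ref{main} does not extend to $g\le2$. If $F$ is a finite subgroup of $\Gamma$, the groups $F\,\Gamma^{(n)}$ are lifts of $\ov F$ of unbounded index.

\begin{prop}\label{small}
The groups $\SL_2(\F_2)$ and $\SL_2(\F_3)$ have finite lifts. So does $\SP_4(\F_2)'\simeq\cA_6$, and hence so does its subgroup $\cA_5$.
\end{prop}

\begin{proof}
Let $M=\Z_2[\zeta_3]$ and choose a unit $u$ of norm $-1$. Multiplication by $\zeta_3$ and the map $x\mapsto u\ov x$ generate a lift of $\SL_2(\F_2)$ of order 12. For $p=3$, the Hurwitz order splits over $\Z_3$, and its 24 units lift $\SL_2(\F_3)$.

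The group $\SL_2(\F_9)$ has a faithful absolutely irreducible symplectic representation of degree 4, with rational character and Schur index 1 over $\Q_2$ \cite{Ja}. Choose a stable $\Z_2$-lattice. The kernel of reduction is a 2-group. The reduction is irreducible, since $\SL_2(\F_9)$ has no nontrivial homomorphism to $\GL_3(\F_2)$. So a multiple of the invariant form is perfect on the lattice, and the image is $\SP_4(\F_2)'$.
\end{proof}

We do not classify the infinitely many lifts of these groups. For $g=2$, the McL groups $\cS_5$ and $\cS_6$ themselves are treated in \cite{Y2}.

\begin{theo}\label{iff}
Let $p$ be any prime, let $g\ge1$ and let $H$ be a subgroup of $\SP_{2g}(\F_p)$ containing a transvection. Every lift of $H$ is saturated if and only if one of the following holds:
\begin{enumerate}[{\rm i)}]
\item $H=\SP_{2g}(\F_p)$ and $(g,p)\ne(1,2),(1,3)$;
\item $p=2$, $g\ge3$ and $H$ is $\cS_{2g+2}$, $O^+_{2g}(\F_2)$ or $O^-_{2g}(\F_2)$.
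\end{enumerate}
\end{theo}

\begin{proof}
In case (i), every lift is saturated by \cite[Ch.~IV, \S3.4, Lemma 3]{Se} for $g=1$ and \cite[Thm.~1]{LSTX} for $g\ge2$. Case (ii) is in Theorem \ref{main}.

Conversely, assume that every lift is saturated. Suppose that $H$ stabilizes a nonzero totally isotropic subspace, or a nontrivial decomposition of $V$ into mutually orthogonal subspaces. Lift this structure to $M$. By lifting symplectic bases, we see that its stabilizer in $\Gamma$ maps onto the stabilizer in $\SP(V)$. This gives a lift of $H$ that is not open. So neither structure exists, and in particular $H$ is irreducible.

The centers of the transvections in $H$ therefore span $V$. Their connected components under non-orthogonality span mutually orthogonal subspaces permuted by $H$, so there is only one component. Let $H_1$ be the normal subgroup generated by these transvections. A nonzero $H_1$-stable subspace is not orthogonal to every center, so it contains one center and hence all of them. Thus $H_1$ is McL.

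If $H_1$ is orthogonal, $H$ permutes the vectors with $q(v)=1$, so $H=H_1$. If $H_1=\cS_m\ne\SP(V)$, then $m\ne6$ and $H$ acts on $H_1$ by inner automorphisms. The centralizer of $H_1$ fixes each $v_{ij}$, so again $H=H_1$. By Proposition \ref{Mc}, it remains to exclude $\SL_2(\F_2)$, $\SL_2(\F_3)$ and $\cS_{2g+1}$ with $g\ge2$. Use Proposition \ref{small} for the first two. For the last, take the preimage under $\mu$ of the group \eqref{Sodd} with $e_1=2$.
\end{proof}

As this proof shows, a reducible group always has lifts that are not open. The following form of our bound survives.

\begin{prop}\label{local}
Let $G$ be any closed subgroup of $\SP_{2g}(\Z_2)$. Let $W$ be a nondegenerate subspace of $V$ of dimension $2h\ge6$, and let $H$ be a {\rm McL} subgroup of $\SP(W)$. If $\ov G\supseteq H'$, then $W$ lifts to a summand $N$ of $M$ such that $G$ contains the subgroup $\Theta_2$ of $\SP(N)$.
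\end{prop}

\begin{proof}
We first find a basis $a_1,b_1,\dots,a_h,b_h$ of $W$ with $[a_i,b_i]=1$, such that the elements $t_{a_i}t_{b_i}$ lie in $H'$ and generate a group containing $H_1'$ for some McL subgroup $H_1$ of $\SP(W)$. If $H$ contains $\cS_{2h+1}$, use the 3-cycles $(1,2i,2i+1)$, which generate $\cA_{2h+1}$.

Otherwise $H$ is orthogonal. Write $W$ as the orthogonal sum of an anisotropic plane $\lr{a_1,b_1}$ and planes $\lr{d_i,b_i}$ for $2\le i\le h$, with $q(b_i)=1$ and $q(d_2)=0$. Put $a_i=a_1+d_i+q(d_i)b_2$, so that $q(a_i)=1$. For each $i\ge2$, the non-orthogonality graph on $a_1,b_1,a_i,b_i$ is a path. So the transvections with centers in our basis generate a McL group $H_1$. Those along one path satisfy the Coxeter relations of $\cS_5$. Since $(123)$ and $(345)$ generate $\cA_5$, the group $\lr{t_{a_1}t_{b_1},t_{a_i}t_{b_i}}$ contains $t_{a_1}t_{a_i}$ and $t_{a_1}t_{b_i}$. Thus our $h$ elements generate a subgroup of index at most 2 in $H_1$, as required.

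Lift $t_{a_i}t_{b_i}$ to an element $c_i$ of order 3 in $G$. Then $(c_i-1)M$ is a summand of rank 2 lifting $\lr{a_i,b_i}$, and $c_i$ fixes its orthogonal complement pointwise. The sum $N$ of these $h$ lattices is a summand lifting $W$, and each $c_i$ lies in $\SP(N)$. Apply Theorem \ref{main}(i) to the closed subgroup of $\SP(N)$ generated by the $c_i$.
\end{proof}

\section{Global Applications}\label{global}

The first application should be compared with \cite[\S2]{BK}. It requires nothing of the conductor.

\begin{prop}\label{BigGal}
Let $A$ be an abelian variety of dimension $g\ge3$ with a polarization of odd degree, over a field $K$ of characteristic not $2$. Put $F=K(A[2])$ and $G=\Gal(K(A[2^\infty])/K)\subseteq\GS_{2g}(\Z_2)$.
\begin{enumerate}[{\rm i)}]
\item If $\Gal(F/K)$ contains the commutator subgroup of a {\rm McL} group, then $G$ contains $\Theta_2$.
\item If $K=\Q$ and $\Gal(F/\Q)$ is $\SP_{2g}(\F_2)$, $O^\pm_{2g}(\F_2)$ or $\cS_{2g+2}$, then $G$ is the full preimage of $\Gal(F/\Q)$ in $\GS_{2g}(\Z_2)$ if and only if $F$ contains none of $\sqrt{-1}$, $\sqrt2$, $\sqrt{-2}$.
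\end{enumerate}
\end{prop}

\begin{proof}
The similitude factor is the cyclotomic character. So $G\cap\Gamma$ contains the commutators of $G$, and its reduction contains $\Gal(F/K)'$. As $H'$ is perfect, (i) follows from Theorem \ref{main}.

The condition in (ii) says that $F\cap\Q(\mu_{2^\infty})=\Q$. Equivalently, the similitude factor maps $G^{(1)}$ onto $\Z_2^\times$, which is necessary for $G$ to be the full preimage. If it holds, $G\cap\Gamma$ lifts $\Gal(F/\Q)$ and so contains $\Gamma^{(1)}$ by Theorem \ref{main}. Hence it is also sufficient.
\end{proof}

Now let $f$ in $K[x]$ be separable of degree $m\ge7$, with leading coefficient $c$, roots $\alpha=\alpha_1,\dots,\alpha_m$ and Galois group $\cA_m$ or $\cS_m$. Let $A$ be the Jacobian of $y^2=f(x)$, of dimension $g$. Adjoining the 2-power roots of unity to $K$ preserves the hypothesis on $f$ and replaces the Galois image by its intersection with $\Gamma$. So we assume that $K$ contains them. Put
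\[
L=K(\alpha)\qquad\text{and}\qquad d=c^{2g}\prod_{i<j}(\alpha_i-\alpha_j)^2.
\]

\begin{theo}\label{hyper}
The group $G=\Gal(K(A[2^\infty])/K)$ is the lift of $\Gal(f)$ with $e=2ge_1+e_0$, where $e_1$ and $e_0$ are as follows.
\begin{enumerate}[{\rm i)}]
\item $e_1$ is the largest $j$ such that $f'(\alpha)$ lies in $K^\times L^{\times2^j}$, subject to $j\le1$ if $4\mid m$ and $j\le2$ otherwise.
\item If $m\not\equiv2\pmod4$, then $e_0=1$ if $d$ is a fourth power in $K$, and $e_0=0$ otherwise.
\item If $m\equiv2\pmod4$, then $e_0=1$ if $f'(\alpha)$ lies in $K^\times\beta^2$ for some $\beta$ in $L$ whose norm is a square in $K$, and $e_0=0$ otherwise.
\end{enumerate}
\end{theo}

Fourth roots of the $f'(\alpha_i)$ appear in Yelton's description \cite{Y1} of the maximal abelian extension of $K(A[2])$ in the generic 2-division tower. We need the Galois action on them over $K$ itself. A labeling of the pairs $(\alpha_i,\beta_i)$ with $\beta_i^4=f'(\alpha_i)$ gives a homomorphism from $G_K=\Gal(K^{\rm sep}/K)$ to $(\Z/4\Z)^m\rtimes\cS_m$. Let $\kappa$ be its composite with the map to $\Lambda\rtimes\cS_m$. Let $\varphi$ be the composite of the action on the Tate module with $\mu$.

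\begin{lem}\label{compare}
If $f$ is monic, then $\varphi=\kappa$ for suitable choices of basis and labeling.
\end{lem}

\begin{proof}
Let $k=\Q(\mu_{2^\infty})\subset\C$, and let $\cU$ be the scheme of monic separable polynomials of degree $m$ over $\Z[\frac12,\mu_{2^\infty}]$. Both $\varphi$ and $\kappa$ are pulled back from homomorphisms on $\pi_1(\cU)$. Since $\cU$ is normal and integral, it suffices to compare these on $\pi_1(\cU_k)$.

The geometric fundamental group is the profinite completion of $B_m$. By the Picard--Lefschetz formula, for a suitable sign of the pairing, $B_m$ acts on the Tate module through $\rho$ \cite{AC}. The half twist $\sigma_i$ fixes $\beta_j$ for $j\ne i,i+1$, and its square multiplies $\beta_i$ and $\beta_{i+1}$ by the same primitive fourth root of unity. Take this as the generator of $\mu_4$, and rescale $\beta_2,\dots,\beta_m$ in turn by fourth roots of unity. Then $\kappa(\sigma_i)=(\eps_i,(i,i+1))$. So $\varphi$ and $\kappa$ agree on the geometric fundamental group, whose image is $\cW$.

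That group is normal in $\pi_1(\cU_k)$, so $\chi=\varphi^{-1}\kappa$ takes values in the centralizer of $\cW$ in $\Lambda\rtimes\cS_m$. This centralizer is the central subgroup $\Lambda^{\cS_m}$, so $\chi$ is a character of $G_k$. The group $\Lambda^{\cS_m}$ is $0$ if $m\equiv2\pmod4$, and then we are done. It is $\lr\one$ for odd $m$ and $\lr{2\eps_1}$ if $4\mid m$, and in both cases $\Sigma$ is injective on it.

Take the $\alpha_i$ to be indeterminates, and let $k'$ be generated over $k$ by the $\alpha_i$ and all $\sqrt{\alpha_i-\alpha_j}$. The differences with $i<j$ are independent modulo squares in $\ov k(\alpha_1,\dots,\alpha_m)$, so $G_{k'}$ maps onto $G_k$. The character $\Sigma\kappa$ gives the action on $\prod\beta_i$, a fourth root of $\pm\prod_{i<j}(\alpha_i-\alpha_j)^2$. So it is trivial on $G_{k'}$. The points of order 4 of the generic Jacobian are defined over $k'$ by \cite[Thm.~1.1(a)]{Y1}, and $\Sigma$ kills $\mu(\Gamma^{(2)})=2\ev$. So $\Sigma\varphi$ is also trivial on $G_{k'}$. Hence $\chi$ is trivial.
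\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
The curve is the quadratic twist by $c$ of the one defined by the monic polynomial $f_0=f/c$. So $\varphi$ is the product of the map $\kappa$ for $f_0$ and the quadratic character of $c$, with values in $\lr{\mu(-1)}$. By \eqref{minus}, $\mu(-1)$ equals $2g\one$ for odd $m$, equals $2\eps_1$ if $4\mid m$, and vanishes if $m\equiv2\pmod4$. Write $\varphi(h)=(x_h,s_h)$, so that $x$ is a cocycle with values in $\Lambda$. Keep the notation $J$ and $Q$ of \S\ref{mono}, and let $e_1,e_0$ be the invariants of $Q$ in Lemma \ref{subs}.

For $j\ge1$ in the range of (i), put $Z_j=2^j\Lambda+\lr\one$, so that $\Lambda/Z_j=(\Z/2^j\Z)^m/\lr\one$. By Lemma \ref{subs}, $e_1\ge j$ exactly when $Q\subseteq Z_j$. By our list of the groups $J$, this holds exactly when $J$ is conjugate under $\Lambda$ to a subgroup of $Z_j\rtimes\cS_m$, that is, when $x$ is a coboundary modulo $Z_j$. Since $\mu(-1)$ lies in $Z_j$, the class of $x$ is the image of $f_0'(\alpha)$ under the second map of the exact sequence
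\[
K^\times/K^{\times2^j}\longrightarrow L^\times/L^{\times2^j}=H^1(G_K,(\Z/2^j\Z)^m)\longrightarrow H^1(G_K,\Lambda/Z_j).
\]
This proves (i).

If $m\not\equiv2\pmod4$, our list shows that $e_0=1$ exactly when $\Sigma$ is trivial on $J$. Since $\Sigma\mu(-1)\equiv2g\pmod4$, the character $\Sigma\varphi$ is the quartic Kummer character of $d$. This proves (ii).

If $m\equiv2\pmod4$, then $e_0=1$ requires $e_1\ge1$. So assume that $f'(\alpha)$ lies in $K^\times\beta^2$. Then $\ov G=\cA_m$. After conjugation, $x$ takes values in $2\Lambda$ and is twice the quadratic Kummer cocycle of $\beta$. Its image in $2\Lambda/2\ev\simeq\Z/2\Z$ is the quadratic character of the norm of $\beta$. As $J/Q$ is perfect, this character is trivial exactly when $Q\subseteq2\ev$, that is, when $e_0=1$.
\end{proof}

\begin{Ex}
Let $K=\Q(\mu_{2^\infty})(t)$ and $f(x)=\int_0^x(u^2-1)^4\,du-t$, so that $m=9$ and $g=4$. The geometric monodromy group is transitive and generated by two 5-cycles, so it is $\cA_9$. Since $f'(\alpha)=(\alpha^2-1)^4$, we have $e_1=2$, and $d$ is 9 times a fourth power. Thus $\Gal(f)=\cA_9$ and $e=16$. Over $K(\sqrt3)$, we get $e=17=4g+1$. In both cases the image meets $\Gamma^{(2)}$ exactly in $\Theta_2$, so the bounds of Theorem \ref{main} are attained by Jacobians.
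\end{Ex}

\begin{thebibliography}{LSTX}
\bibitem[AC]{AC} N. A'Campo, Tresses, monodromie et le groupe symplectique, Comment. Math. Helv. 54 (1979), 318--327.
\bibitem[BK]{BK} A. Brumer and K. Kramer, Large 2-adic Galois image and non-existence of certain abelian surfaces over $\Q$, arXiv:1701.01890.
\bibitem[Gr1]{Gr1} R. L. Griess, Jr., Automorphisms of extra special groups and nonvanishing degree 2 cohomology, Pacific J. Math. 48 (1973), 403--422.
\bibitem[Gr2]{Gr2} R. L. Griess, Jr., On a subgroup of order $2^{15}|GL(5,2)|$ in $E_8(\C)$, the Dempwolff group and ${\rm Aut}(D_8\circ D_8\circ D_8)$, J. Algebra 40 (1976), 271--279.
\bibitem[Ja]{Ja} G. J. Janusz, Simple components of $\Q[SL(2,q)]$, Comm. Algebra 1 (1974), 1--22.
\bibitem[JM]{JM} D. Johnson and J. J. Millson, Modular Lagrangians and the theta multiplier, Invent. Math. 100 (1990), 143--165.
\bibitem[LSTX]{LSTX} A. Landesman, A. Swaminathan, J. Tao and Y. Xu, Lifting subgroups of symplectic groups over $\Z/\ell\Z$, arXiv:1607.04698.
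\bibitem[McL]{McL} J. McLaughlin, Some groups generated by transvections, Arch. Math. 18 (1967), 364--368; Some subgroups of $SL_n(\F_2)$, Illinois J. Math. 13 (1969), 108--115.
\bibitem[Se]{Se} J.-P. Serre, Abelian $\ell$-adic representations and elliptic curves, Benjamin, 1968.
\bibitem[St]{St} R. Steinberg, Generators, relations and coverings of algebraic groups, II, J. Algebra 71 (1981), 527--543.
\bibitem[Va]{Va} A. Vasiu, Surjectivity criteria for $p$-adic representations, I, Pacific J. Math. 209 (2003), 381--398.
\bibitem[Y1]{Y1} J. Yelton, An abelian subextension of the dyadic division field of a hyperelliptic Jacobian, arXiv:1802.10504.
\bibitem[Y2]{Y2} J. Yelton, Lifting images of standard representations of symmetric groups, arXiv:1903.06148.
\bibitem[Za]{Za} Yu. G. Zarhin, Very simple 2-adic representations and hyperelliptic Jacobians, Moscow Math. J. 2 (2002), 403--431.
\end{thebibliography}

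\end{document}
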